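\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{\bf Using row and column sums to obtain \\ the Catalan word formula for \\ the Damiani PBW basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damiani gave a recursive construction of a PBW basis for the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. Terwilliger found its image in the $q$-shuffle algebra, in terms of weighted sums $C_n$ of Catalan words. We give a short proof of his theorem. Deleting one $x$ and one later $y$ from a word $w$, in all possible ways, gives a matrix of Catalan coefficients. Each weighted row sum and column sum of this matrix telescopes to the coefficient of $w$. The last column gives the recurrence for $C_n$, and summing over the whole matrix shows that $C_n$ commutes with $xy$. The theorem follows from these two facts. The proof uses neither the profiles of Catalan words nor any of Damiani's commutation relations, and it is valid in every characteristic.
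\end{abstract}

\section{Introduction}

Catalan words encode the lattice paths that return to their starting height without going below it. In \cite{ter} Terwilliger showed that these words also describe the root vectors of $U_q(\widehat{\mathfrak{sl}}_2)$. His formula has since been used in the study of other PBW bases \cite{terAlt, terBeck} and of the $q$-Onsager algebra \cite{zhu}. This paper contains a simpler proof of the formula. We begin with the notation needed to state it.

\medskip
\noindent Fix a field $\mathbb F$ and a nonzero $q\in\mathbb F$ that is not a root of unity. Write
\[
[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}}\qquad\qquad n\in\mathbb Z .
\]
The associative unital $\mathbb F$-algebra $U^+_q$ has generators $A,B$ subject to the $q$-Serre relations
\begin{align*}
A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3&=0,\\
B^3A-[3]_qB^2AB+[3]_qBAB^2-AB^3&=0.
\end{align*}
The PBW basis of Damiani \cite{damiani} is built from $E_{\alpha_0}=A$ and $E_{\alpha_1}=B$ by the following rules, in which $n\geq1$ and $[a,b]=ab-ba$:
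\begin{gather}
E_{n\delta}=q^{-2}E_{(n-1)\delta+\alpha_1}A-AE_{(n-1)\delta+\alpha_1},
\label{eq:imag}\\
E_{n\delta+\alpha_0}=\frac{[E_\delta,E_{(n-1)\delta+\alpha_0}]}{q+q^{-1}},
\qquad\qquad
E_{n\delta+\alpha_1}=\frac{[E_{(n-1)\delta+\alpha_1},E_\delta]}{q+q^{-1}}.
\label{eq:real}
\end{gather}

\noindent Next we recall the $q$-shuffle algebra of Rosso \cite{rosso}; see also Green \cite{green}. Let $\mathbb V$ be the free algebra on the letters $x,y$, with its basis of words. Juxtaposition in $\mathbb V$ always means concatenation. Put $\overline x=1$ and $\overline y=-1$, and for a word $w=a_1\cdots a_m$ put $\overline w=\overline a_1+\cdots+\overline a_m$. We call $\overline w$ the {\it sum} of the letters of $w$.

\medskip
\noindent For words $u=u_1\cdots u_r$ and $v=v_1\cdots v_s$, the $q$-shuffle product $u\star v$ is a weighted sum of the $\binom{r+s}{r}$ interleavings of $u$ and $v$. The weight of an interleaving is
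\begin{equation}
\prod_{v_j\ \text{is placed to the left of}\ u_i} q^{2\overline u_i\overline v_j}.
\label{eq:weight}
\end{equation}
For instance $x\star y=xy+q^{-2}yx$ and $y\star x=yx+q^{-2}xy$. Sorting the interleavings by the origin of their last letter gives the recursive description of $\star$ found in \cite{ter}: for words $u,v$ and letters $a,b$,
\begin{equation}
(ua)\star(vb)=\bigl((ua)\star v\bigr)b+q^{2\overline a(\overline v+\overline b)}\bigl(u\star(vb)\bigr)a.
\label{eq:last}
\end{equation}
The bilinear product $\star$ is associative, and there is an algebra homomorphism $\natural:U^+_q\to(\mathbb V,\star)$ with $A\mapsto x$ and $B\mapsto y$ \cite{green, rosso}. These facts are needed to state the theorem, and they are the only ones that we take from the literature.

\begin{definition}\rm
\label{def:cat}
(See \cite{ter}.) The {\it elevation sequence} of a word $w=a_1\cdots a_m$ is $(e_0,\ldots,e_m)$, where $e_k=\overline a_1+\cdots+\overline a_k$. Call $w$ {\it balanced} if $e_m=0$, and {\it Catalan} if moreover every $e_k\geq0$. For any balanced $w$ put
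\[
C(w)=\prod_{k=0}^m[1+e_k]_q .
\]
For $n\geq 0$ the {\it Catalan element} $C_n$ is the sum of $C(w)\,w$ over the Catalan words $w$ of length $2n$.
\end{definition}

\begin{example}\rm
The first three Catalan elements are
\[
C_0=1,\qquad C_1=[2]_q\,xy,\qquad C_2=[2]_q^2\,xyxy+[2]_q^2[3]_q\,xxyy.
\]
\end{example}

\noindent Here is the theorem that we will prove.

\begin{theorem}
\label{thm:main}
{\rm (Terwilliger \cite[Theorem~1.7]{ter}.)} For $n\geq0$,
\begin{equation}
\natural(E_{n\delta+\alpha_0})=q^{-2n}(q-q^{-1})^{2n}\,xC_n,
\qquad
\natural(E_{n\delta+\alpha_1})=q^{-2n}(q-q^{-1})^{2n}\,C_ny.
\label{eq:main1}
\end{equation}
For $n\geq1$,
\begin{equation}
\natural(E_{n\delta})=-q^{-2n}(q-q^{-1})^{2n-1}\,C_n.
\label{eq:main2}
\end{equation}
\end{theorem}

\noindent We comment on earlier work. The proof in \cite{ter} rests on two facts: a recurrence for $C_n$, and the commutation of $C_n$ with $xy$. The recurrence is obtained by recording the peaks and valleys of a word (its {\it profile}) and verifying a summation identity for ratios of $q$-factorials. The commutation is deduced from Damiani's theorem that the $E_{n\delta}$ commute with each other. Ruan \cite{ruan1} treats a related family of elements by a sum that telescopes along the profile. In \cite{ruan2} he develops from scratch, in characteristic zero and again with profiles, a general theory whose consequences include the commutativity of the $C_n$. Zhong and Hu \cite{zh} avoid profiles in a super analogue of Theorem \ref{thm:main}, but they define their coefficients by the recurrence instead of by a product, and they quote the commutativity of the imaginary root vectors.

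\medskip
\noindent We keep Terwilliger's reduction of the theorem to the two facts (Proposition \ref{prop:real} below). Our contribution is to read off both facts from one elementary statement, Lemma \ref{lem:sums}. For a Catalan word, the last column sum in that lemma amounts to \cite[Corollary~2.17]{ter}. The remaining columns and the rows take the place of Damiani's theorem. The lemma is proved by moving one letter to an end of the word. This imitates the standard calculation in a Verma module for $U_q(\mathfrak{sl}_2)$, where a generator is commuted along a monomial until it kills the highest weight vector (see \cite[Chapter~2]{jantzen}), but no representation theory is needed.

\section{The proof of Theorem \ref{thm:main}}

\noindent The plan is as follows. We first see how $C(w)$ changes when two adjacent letters are swapped, and use this to compute the row and column sums of a matrix attached to $w$. From these sums we get the two facts named above. We then compare with (\ref{eq:imag}), (\ref{eq:real}).

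\medskip
\noindent If a balanced word $w$ is not Catalan then some $e_k=-1$, so $C(w)=0$. In particular $C(w)=0$ if $w$ begins with $y$ or ends with $x$. Also, $C(w)$ is the coefficient of $w$ in $C_n$ for {\it every} balanced word $w$ of length $2n$. Hence we never need to check that a word is Catalan.

\begin{lemma}
\label{lem:swap}
Let $u,v$ be words with $uv$ balanced, and put $h=\overline u+1$. Then
\[
C(uxyv)-C(uyxv)=[2h]_q\,C(uv).
\]
\end{lemma}
\begin{proof}
Inserting $xy$ between $u$ and $v$ adds the entries $h,\,h-1$ to the elevation sequence. Inserting $yx$ adds the entries $h-2,\,h-1$. So the left side is $C(uv)$ times
\[
\bigl([h+1]_q-[h-1]_q\bigr)[h]_q=(q^h+q^{-h})[h]_q=[2h]_q. \qedhere
\]
\end{proof}

\begin{definition}\rm
\label{def:M}
Let $w=a_1\cdots a_{2n}$ be a balanced word with $n\geq1$. Put
\[
X=\{i\mid a_i=x\},\qquad Y=\{j\mid a_j=y\},\qquad h_k=\max(e_{k-1},e_k).
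\]
Thus the elevation rises from $h_i-1$ to $h_i$ at $i\in X$, and falls from $h_j$ to $h_j-1$ at $j\in Y$. For $i\in X$ and $j\in Y$ let $w_{ij}$ be the word $w$ with $a_i,a_j$ deleted, and define
\[
M_{ij}=\begin{cases}C(w_{ij})&\text{if } i<j,\\ 0&\text{if } i>j.\end{cases}
\]
\end{definition}

\noindent For $i<j$ we record an observation, to be used twice:
\begin{equation}
\text{the letters of $w_{ij}$ to the left of $a_i$ (resp.\ $a_j$) have sum $h_i-1$ (resp.\ $h_j-1$).}
\label{eq:left}
\end{equation}
Indeed these sums are $e_{i-1}$ and $e_{j-1}-1$.

\begin{lemma}
\label{lem:sums}
In the notation of Definition \ref{def:M},
\[
\sum_{i\in X}[2h_i]_qM_{ij}=C(w)\quad(j\in Y),
\qquad\qquad
\sum_{j\in Y}[2h_j]_qM_{ij}=C(w)\quad(i\in X).
\]
\end{lemma}
\begin{proof}
Fix $j\in Y$ and move the letter $a_j=y$ to the front of $w$, one place at a time. Passing another $y$ does not change the word. Passing $a_i=x$ subtracts $[2h_i]_qM_{ij}$ from the value of $C$, by Lemma \ref{lem:swap} and (\ref{eq:left}). The value starts at $C(w)$, and it ends at $0$ because the final word begins with $y$. This is the first equation.

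For the second, fix $i\in X$ and move $a_i=x$ to the end of $w$. Passing $a_j=y$ subtracts $[2h_j]_qM_{ij}$, again by Lemma \ref{lem:swap} and (\ref{eq:left}). The final word ends with $x$, so its value is $0$.
\end{proof}

\begin{example}\rm
For $w=xxyxyy$ we have $X=\{1,2,4\}$, $Y=\{3,5,6\}$, and
\[
(h_1,\ldots,h_6)=(1,2,2,2,2,1),\qquad\quad
M=[2]_q^2\begin{pmatrix}[3]_q&1&1\\ [3]_q&1&1\\ 0&[3]_q&[3]_q\end{pmatrix}.
\]
Since $[2]_q+[4]_q=[2]_q[3]_q$, all six sums in Lemma \ref{lem:sums} equal $[2]_q^3[3]_q^2=C(w)$.
\end{example}

\noindent The next two propositions involve only balanced words of length $2n$. In each proof we fix such a word $w$, adopt Definition \ref{def:M}, and compare the coefficients of $w$.

\begin{proposition}
\label{prop:rec}
For $n\geq1$,
\[
q^2\,x\star(C_{n-1}y)-(C_{n-1}y)\star x=(q-q^{-1})\,C_n.
\]
\end{proposition}
\begin{proof}
Consider an interleaving that produces $w$, with the factor $x$ in position $i\in X$. The letters to its left have sum $h_i-1$, and those to its right have sum $-h_i$. By (\ref{eq:weight}) the weight is $q^{2h_i-2}$ in the first product and $q^{-2h_i}$ in the second. So the coefficient of $w$ on the left side is
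\[
(q-q^{-1})\sum_{i\in X}[2h_i]_q\,m_i,
\]
where $m_i$ is the coefficient in $C_{n-1}y$ of the word $w$ with $a_i$ deleted. If $w$ ends with $y$ then $m_i=M_{i,2n}$, and the sum is $C(w)$ by Lemma \ref{lem:sums}. If $w$ ends with $x$ then $m_i=0$ for $i<2n$ and $h_{2n}=0$, so the sum is $0=C(w)$.
\end{proof}

\begin{proposition}
\label{prop:com}
For $n\geq1$,
\[
(xy)\star C_{n-1}-C_{n-1}\star(xy)=0.
\]
\end{proposition}
\begin{proof}
Consider an interleaving that produces $w$, with the factor $xy$ in positions $i<j$. The other letters form $w_{ij}$, whose coefficient in $C_{n-1}$ is $M_{ij}$. By (\ref{eq:weight}) and (\ref{eq:left}) the weight in the first product is $q^{2h_i-2h_j}$. In the second product the letters of $w_{ij}$ to the right of $a_i$ and $a_j$ are counted instead. As $w_{ij}$ is balanced, this gives the weight $q^{2h_j-2h_i}$. Now
\[
q^{2h_i-2h_j}-q^{2h_j-2h_i}=(q-q^{-1})\bigl(q^{2h_j}[2h_i]_q-q^{2h_i}[2h_j]_q\bigr).
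\]
Multiply by $M_{ij}$ and sum over $i\in X$, $j\in Y$. By Lemma \ref{lem:sums}, the coefficient of $w$ on the left side of the proposition is
\[
(q-q^{-1})\,C(w)\Bigl(\,\sum_{j\in Y}q^{2h_j}-\sum_{i\in X}q^{2h_i}\Bigr).
\]
The elevation sequence ends where it starts, so for each $h$ it rises from $h-1$ to $h$ as often as it falls from $h$ to $h-1$. The two sums therefore cancel.
\end{proof}

\noindent From here on we argue as in \cite{ter}.

\begin{proposition}
\label{prop:real}
For $n\geq1$,
\begin{align}
(xy)\star(C_{n-1}y)-(C_{n-1}y)\star(xy)&=(q-q^{-1})\,C_ny,
\label{eq:Cy}\\
(xC_{n-1})\star(xy)-(xy)\star(xC_{n-1})&=(q-q^{-1})\,xC_n.
\label{eq:xC}
\end{align}
\end{proposition}
\begin{proof}
The words in $C_{n-1}$ are balanced, so (\ref{eq:last}) gives
\begin{align*}
(xy)\star(C_{n-1}y)&=\bigl((xy)\star C_{n-1}\bigr)y+q^2\bigl(x\star(C_{n-1}y)\bigr)y,\\
(C_{n-1}y)\star(xy)&=\bigl(C_{n-1}\star(xy)\bigr)y+\bigl((C_{n-1}y)\star x\bigr)y.
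\end{align*}
Subtract and use Propositions \ref{prop:rec}, \ref{prop:com} to get (\ref{eq:Cy}).

Let $\zeta$ be the linear map on $\mathbb V$ that reverses each word and exchanges $x,y$. By (\ref{eq:weight}) we have $\zeta(u\star v)=\zeta(v)\star\zeta(u)$. Also $\zeta$ reverses the elevation sequence of a balanced word, so it fixes $xy$ and every Catalan element. Hence $\zeta$ carries (\ref{eq:Cy}) to (\ref{eq:xC}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\kappa=q^{-2}(q-q^{-1})^2$. By (\ref{eq:imag}),
\[
\frac{\natural(E_\delta)}{q+q^{-1}}=\frac{q^{-2}\,y\star x-x\star y}{q+q^{-1}}=-q^{-2}(q-q^{-1})\,xy.
\]
So Proposition \ref{prop:real} says that for $n\geq1$, with commutators taken in $(\mathbb V,\star)$,
\[
\frac{[\natural(E_\delta),\,xC_{n-1}]}{q+q^{-1}}=\kappa\,xC_n,
\qquad\qquad
\frac{[C_{n-1}y,\,\natural(E_\delta)]}{q+q^{-1}}=\kappa\,C_ny.
\]
We have $\natural(E_{\alpha_0})=xC_0$ and $\natural(E_{\alpha_1})=C_0y$. By (\ref{eq:real}) and induction, $\natural(E_{n\delta+\alpha_0})=\kappa^nxC_n$ and $\natural(E_{n\delta+\alpha_1})=\kappa^nC_ny$ for all $n\geq 0$. This is (\ref{eq:main1}). Finally, for $n\geq1$, equation (\ref{eq:imag}) and Proposition \ref{prop:rec} give
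\[
\natural(E_{n\delta})=\kappa^{n-1}\bigl(q^{-2}(C_{n-1}y)\star x-x\star(C_{n-1}y)\bigr)
=-q^{-2}(q-q^{-1})\kappa^{n-1}C_n,
\]
which is (\ref{eq:main2}).
\end{proof}

\section{A further relation among the Catalan elements}

\noindent In \cite[Section~3]{ter} a number of relations in $\mathbb V$ are obtained by applying $\natural$ to relations of Damiani. One of them can now be had directly.

\begin{corollary}
For $i,j\geq0$,
\[
q^2(xC_i)\star(C_jy)-(C_jy)\star(xC_i)=(q-q^{-1})\,C_{i+j+1}.
\]
\end{corollary}
\begin{proof}
Call the left side $R_{i,j}$. We use induction on $i$, the case $i=0$ being Proposition \ref{prop:rec}. Suppose the result holds for $i$ and all $j$. Then $R_{i,j}$ commutes with $xy$ by Proposition \ref{prop:com}. By the Leibniz rule and Proposition \ref{prop:real},
\[
0=(xy)\star R_{i,j}-R_{i,j}\star(xy)=(q-q^{-1})(R_{i,j+1}-R_{i+1,j}).
\]
Hence $R_{i+1,j}=R_{i,j+1}=(q-q^{-1})C_{i+j+2}$.
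\end{proof}

\end{document}
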